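\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}
  {\medskip\noindent{\bf Proof :}\hspace{1em}}
  {\hfill$\Box$\medskip}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exit}{\mathrm{exit}}

\title{A Short Proof of Hardness for Non-Symmetric \\ Nash Equilibria in Symmetric Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Papadimitriou asked how hard it is to find a non-symmetric Nash equilibrium (NE) of a
symmetric two-player game. Mehta, Vazirani and Yazdanbod showed that deciding whether one exists
is NP-complete and that counting them is \#P-complete. Their proof embeds an arbitrary game in a
perturbed $3\times 3$ game and then invokes earlier hardness theorems about equilibria.

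We prove both statements directly, without using any earlier theorem about games. One lemma,
proved by adding the two players' payoffs, lists all NE of an explicit block matrix. For one
choice of a block, the non-symmetric NE are the solutions of a {\sc Partition} instance. For
another, they are the satisfying assignments of a formula, each appearing twice.
\end{abstract}

\section{Introduction}
\label{sec.intro}

Every finite game has a Nash equilibrium (NE), and every symmetric game has one in which all
players use the same strategy \cite{nash}. Such an equilibrium need not be the one we want: two
identical users of a network, for example, may do better by choosing different resources. A
symmetric game may or may not have an equilibrium of this second, {\em non-symmetric} kind, and
Papadimitriou \cite{papa} asked for the complexity of finding one in the two-player case.

We begin with what is known. Computing some NE of a two-player game is PPAD-complete
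\cite{DGP,CDT}. Gilboa and Zemel \cite{GZ} showed that deciding whether there is a second NE is
NP-complete. Conitzer and Sandholm \cite{CS} obtained this and many similar results, including
\#P-hardness of counting NE, from a single symmetric game built from a Boolean formula. All
equilibria of their game are symmetric.

Mehta, Vazirani and Yazdanbod \cite{MVY} answered Papadimitriou's question: existence of a
non-symmetric NE is NP-complete, and the counting problem is \#P-complete. They analyze a family
of perturbed $3\times3$ games, use it to build a symmetric game whose NE correspond to pairs of
NE of a given game, and finish by applying \cite{GZ} and \cite{CS}. Jurg, Jansen, Potters and
Tijs \cite{JJPT} had found a similar correspondence for the Gale--Kuhn--Tucker symmetrization.
Later, Bil\`o and Mavronicolas \cite{BM} extended both hardness results to games with payoffs in
$\{0,1\}$, by combining gadget games, a reduction from 3SAT and a symmetrization. Non-symmetric
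equilibria have also been shown to be hard in three-player games \cite{BH} and in min-max
optimization \cite{APSY}.

In this paper we give a short, self-contained proof of the NP-completeness and \#P-completeness
theorems of \cite{MVY}. (That paper also contains an algorithm for symmetric games of rank~1,
which is an independent result and is not treated here.)

\subsection{New techniques}
\label{sec.tech}

The proofs in \cite{MVY,BM} have two stages: obtain a hard game, then symmetrize it while keeping
track of all its equilibria. We instead write down one symmetric game in which the two players
divide a set of {\em items} between them. There are two further kinds of strategies, a single
{\em exit} and some {\em tests}. The payoff matrix is
\begin{equation}\label{eq.M}
M\;=\;\;
\begin{array}{r|ccc}
 & \text{exit} & \text{items} & \text{tests}\\ \hline
\text{exit}  & 0  & 0  & 0\\
\text{items} & -1 & -I & -1\\
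\text{tests} & -1 & C  & -1
\end{array}
\end{equation}
where a number stands for a constant block, $I$ is the identity matrix, and $C$ is any rational
matrix whose entries are all less than $1$.

Each player can secure $0$ by exiting, while the two payoffs never add up to more than $0$. So an
equilibrium can use only outcomes of total payoff $0$: either both players exit, or they choose
different items. The tests are never played, but they impose the linear inequalities $Cx\le 0$ on
each player's strategy $x$. If these inequalities cap the probability of every item at its
weight, and the weights add up to $2$, then the players must split the items into two sets of
weight $1$. This is the {\sc Partition} problem.

The closest earlier construction is that of Conitzer and Sandholm \cite{CS}. The default
strategy, the argument from total payoff, and the use of unplayed strategies to enforce
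inequalities all come from there, as do the variable and clause tests in Lemma~\ref{lem.sat}. We
depart from it in three ways. First, the block $-I$ penalizes agreement, which makes every
equilibrium on the items non-symmetric and removes the need for a symmetrization. Second, our exit
pays the same against every strategy, itself included. Their default does not, so their proof has
to condition on its not being played and exclude mixtures with it separately; here one inequality
covers all cases. Third, disjoint supports express {\sc Partition} with a single family of tests.

\section{Preliminaries}
\label{sec.prel}

A symmetric two-player game $(M,M^T)$ is given by a square rational matrix $M$, whose entry
$M_{st}$ is the payoff for playing the pure strategy $s$ against $t$. A mixed strategy is a
probability vector $p$ on the pure strategies. We write $\supp p$ for its support and $p(F)$ for
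$\sum_{s\in F}p_s$. At the profile $(p,q)$ the players earn $p^TMq$ and $q^TMp$ respectively.

\begin{definition}
The profile $(p,q)$ is a {\em Nash equilibrium} if $(Mq)_s\le p^TMq$ and $(Mp)_s\le q^TMp$ for
every pure strategy $s$. It is {\em non-symmetric} if $p\ne q$.
\end{definition}

Equivalently, every $s\in\supp p$ maximizes $(Mq)_s$ and every $t\in\supp q$ maximizes $(Mp)_t$.
A degenerate game can have infinitely many non-symmetric NE, so the counting problem refers to
games in which their number is finite.

We use the following standard facts and nothing else.
\begin{itemize}
\item {\sc Partition} is NP-complete \cite{karp,GJ}. An instance consists of positive integers
$a_1,\dots,a_n$, and a solution is a set $S\subseteq\{1,\dots,n\}$ with
$\sum_{i\in S}a_i=\sum_{i\notin S}a_i$.
\item Counting the satisfying assignments of a CNF formula is \#P-complete \cite{valiant}.
\item Linear programs can be solved in polynomial time \cite{khachiyan}.
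\end{itemize}

\section{Hardness of Deciding and Counting Non-Symmetric NE}
\label{sec.hard}

We first list the equilibria of the game in (\ref{eq.M}). A mixed strategy supported on the items
is identified with a probability vector indexed by the items.

\begin{lemma}\label{lem.all}
Let all entries of $C$ be less than $1$, and let $M$ be as in (\ref{eq.M}). A profile $(x,y)$ is
a NE of $(M,M^T)$ iff
\begin{itemize}
\item[(i)] both players exit with probability $1$, or
\item[(ii)] $x$ and $y$ are supported on disjoint sets of items, $Cx\le0$ and $Cy\le0$.
\end{itemize}
In particular, the non-symmetric NE are exactly the profiles in (ii).
\end{lemma}

\begin{proof}
($\Leftarrow$) In both cases each player earns $0$. No deviation earns more: the exit row and the
item rows have no positive entry, and a test earns $-1$ in case (i) and a coordinate of $Cx$ or
$Cy$ in case (ii).

($\Rightarrow$) Both equilibrium payoffs are at least $0$, since exit earns $0$. Their sum is
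\[
\sum_{s,t}x_sy_t\,(M+M^T)_{st},
\qquad\text{where}\qquad
M+M^T=\begin{bmatrix}0&-1&-1\\ -1&-2I&C^T-1\\ -1&C-1&-2\end{bmatrix}.
\]
The entry $(M+M^T)_{st}$ is zero if $s=t=\exit$ or if $s$ and $t$ are distinct items, and is
negative otherwise. Hence both payoffs are $0$, and every pair in $\supp x\times\supp y$ is of one
of these two kinds. If one support contains exit, then the other is $\{\exit\}$, and therefore so
is the first; this is (i). Otherwise the supports are disjoint sets of items. As no test may earn
more than $0$, we have $Cx\le0$ and $Cy\le0$; this is (ii).
\end{proof}

Given a {\sc Partition} instance $a_1,\dots,a_n$, put $w_i=2a_i/\sum_j a_j$. Then
$\sum_i w_i=2$, and $S$ is a solution iff $\sum_{i\in S}w_i=1$. Take $n$ items, $n$ tests, and
\[
C=I-w\mathbf{1}^T .
\]
The entries of $C$ are less than $1$ because $w>0$, and $Cx=x-w$ for every probability vector $x$.

\begin{lemma}\label{lem.part}
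For this $C$, the non-symmetric NE of $(M,M^T)$ are in bijection with the solutions of the
{\sc Partition} instance.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.all}, they are the pairs of probability vectors $x,y\le w$ with disjoint
supports. For such a pair $x+y\le w$. Both sides have coordinate sum $2$, so $x+y=w$. Thus $x$ is
the restriction of $w$ to $S=\supp x$, $y$ is its restriction to the complement of $S$, and
$\sum_{i\in S}w_i=1$. Conversely, for any solution $S$ these two restrictions form such a pair.
\end{proof}

This proves NP-hardness. Membership in NP and in \#P follows from the usual enumeration of
supports. For an arbitrary symmetric game $(M,M^T)$, let $N(M)$ be the number of pairs $(S,T)$
such that some non-symmetric NE $(p,q)$ has $\supp p=S$ and $\supp q=T$.

\begin{lemma}\label{lem.member}
The function $N$ is in \#P. It equals the number of non-symmetric NE whenever that number is finite.
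\end{lemma}

\begin{proof}
The NE $(p,q)$ with supports $S$ and $T$ are the solutions of a linear system: $p$ and $q$ sum to
$1$, are positive on $S$ and $T$ respectively and zero elsewhere, and satisfy
$(Mq)_s\ge(Mq)_r$ and $(Mp)_t\ge(Mp)_r$ for all $s\in S$, $t\in T$ and all $r$. One of them is
non-symmetric iff, for some $r$, the system stays feasible after adding $p_r>q_r$. Linear
programming decides this, by maximizing a common slack in the strict inequalities. So $N$ is in
\#P.

If the system has a non-symmetric solution and also a second solution, then the segment between
them consists of NE, of which at most one is symmetric. Hence, when there are finitely many
non-symmetric NE, each pair counted by $N$ carries exactly one.
\end{proof}

\begin{theorem}\label{thm.np}
It is NP-complete to decide whether a symmetric two-player game has a non-symmetric NE.
\end{theorem}

\begin{proof}
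The problem asks whether $N(M)>0$, so it is in NP by Lemma~\ref{lem.member}. The matrix $M$ of
Lemma~\ref{lem.part} has order $2n+1$ and is computable in polynomial time, so the problem is NP-hard.
\end{proof}

Lemma~\ref{lem.part} already preserves the number of solutions. For the counting theorem we use a
second choice of $C$, which starts directly from CNF formulas and needs only small payoffs. Let
$\varphi$ be a CNF formula in the variables $v_1,\dots,v_{n-1}$, where $n\ge2$. As in the standard
reduction to not-all-equal satisfiability, we introduce one new variable $v_n$. The items are the
$2n$ literals. The tests are sets $F$ of literals: the $n$ pairs $\{v_i,\neg v_i\}$, and the sets
$c\cup\{v_n\}$ for the clauses $c$ of $\varphi$. Put
\[
C_{F,\ell}=\begin{cases} 1/n-1 & \text{if } \ell\in F,\\ 1/n & \text{otherwise.}\end{cases}
\]
These entries are less than $1$. For a probability vector $x$, the inequality $Cx\le0$ says that
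$x(F)\ge 1/n$ for every test $F$.

\begin{lemma}\label{lem.sat}
For this $C$, the number of non-symmetric NE of $(M,M^T)$ is twice the number of satisfying
assignments of $\varphi$.
\end{lemma}

\begin{proof}
We count the profiles in Lemma~\ref{lem.all}(ii). The $n$ pairs partition the literals, so a
strategy passes the pair tests iff it gives each pair probability exactly $1/n$. Therefore $x$ and
$y$ pass these tests and have disjoint supports iff, in every pair, $x$ puts $1/n$ on one literal
and $y$ puts $1/n$ on the other. In other words, the players choose opposite truth assignments to
$v_1,\dots,v_n$, and each is uniform on the literals true in her own assignment. The player who
makes $v_n$ true passes every clause test. The other player passes them all iff her assignment
satisfies $\varphi$. So a non-symmetric NE amounts to a satisfying assignment of $\varphi$ together
with a choice of the player who uses it.
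\end{proof}

\begin{theorem}\label{thm.count}
It is \#P-complete to count the non-symmetric NE of a symmetric two-player game.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem.member}. For hardness, build the game of Lemma~\ref{lem.sat} from
$\varphi$ in polynomial time, count its non-symmetric NE, and divide by $2$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

In both reductions the support of a non-symmetric NE reveals a solution of the original instance,
so the search problem posed in \cite{papa} is NP-hard as well. The hardness does not depend on the
large numbers in {\sc Partition}: in Lemma~\ref{lem.sat} the matrix $nM$ has entries in
$\{-n,\,1-n,\,0,\,1\}$, so Theorems~\ref{thm.np} and~\ref{thm.count} hold even for payoffs written
in unary. Also, on unsolvable instances our games have exactly one NE. The theorems of
\cite{GZ,CS} on non-uniqueness and counting, which are the starting point of \cite{MVY}, thus
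follow from the same lemmas.

Our argument does not give the strengthening to payoffs in $\{0,1\}$ proved in \cite{BM}. It would
be interesting to know whether that result has an equally short proof.

\end{document}
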